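\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\parent}{\mathrm{par}}
\newcommand{\dep}{\mathrm{dep}}

\title{A Short Proof That Three-Color Free-Flood-It\\
on Fixed-Height Grids Is in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhou's theorem that
\textsc{Free-Flood-It} with at most three colors can be solved in polynomial
time on $k\times n$ boards for each fixed $k$. The proof also lowers the time
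needed to find the optimum and an optimal sequence from $N^{O(k^2)}$ to
$N^{O(k)}$, where $N=kn$.

We encode a solution by a spanning tree and one word of colors per vertex. Its
cost is a sum of local terms, and the connectivity of the recolored regions
never has to be tested. A single exchange shows that in every optimal solution
the words of adjacent vertices differ only in alternating suffixes. A pushdown
machine with $N^{O(k)}$ states can therefore guess the words one after another.

The same bound holds for graphs given with a Hamiltonian path along which every
edge spans at most $k$ steps, and for graphs given with connected layers of
size at most $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In \textsc{Free-Flood-It}, a player repeatedly selects a monochromatic
component of a vertex-colored graph and gives it a new color. The problem is to
reach a coloring with only one color as quickly as possible. Clifford,
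Jalsenius, Montanaro, and Sach~\cite{CJMS12} showed that this is NP-hard on
square boards with three colors.

Attention then turned to narrow boards. Meeks and Scott gave a polynomial-time
algorithm for two rows and any fixed palette~\cite{MS13}, and proved
NP-hardness for three rows and four colors~\cite{MS12}. The case of three rows
and three colors was settled only recently by Zhou~\cite{Zho26}, who solved
three-colored $k\times n$ boards in $N^{O(k^2)}$ time, where $N=kn$. We know of
no other proof of that theorem.

We prove it by a shorter argument, which treats all heights at once and gives
the bound $N^{O(k)}$. The difficulty is that one move may recolor a long
region, which must be connected and must be paid for only once. Zhou builds the
tree of all such regions from local templates and records, for each region, how
it is connected through the columns already scanned. Those records are the
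source of the exponent $k^2$. We instead attach a word to each vertex and
\emph{define} the regions as the components of the sets of vertices whose words
share a given prefix. They are then connected automatically, and one spanning
tree bounds their number. Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.20\textwidth}
>{\raggedright\arraybackslash}p{0.36\textwidth}
>{\raggedright\arraybackslash}p{0.37\textwidth}@{}}
\toprule
Task & Zhou~\cite{Zho26} & This paper\\
\midrule
Structure of an optimum & Normalization by repeated enlargement of regions &
One exchange, valid for every optimal sequence (Lemma~\ref{lem:saturation})\\
\addlinespace
Local description & Tree templates, generated from skeletons and chains &
A parent, a depth, and two alternating words per vertex\\
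\addlinespace
Connectivity of regions & Partitions at the template nodes, with update and
retirement tests & Holds by definition (Lemma~\ref{lem:words})\\
\addlinespace
Counting regions & Matching nodes of successive templates &
A sum along a spanning tree\\
\addlinespace
Optimization and recovery & Weighted grammar with stored witnesses &
Unweighted reachability and self-reduction\\
\addlinespace
Running time & $N^{O(k^2)}$ & $N^{O(k)}$\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs.}
\label{tab:comparison}
\end{table}

Three ideas are taken from Zhou's paper: the saturation condition on regions,
the observation that it forces alternation when there are three colors, and the
use of a stack for the colors of shared regions. The view of flooding as
painting in reverse is due to Rosenke and Scheibner~\cite{RS26}. Spanning trees
adapted to a flooding sequence were used by Meeks and Scott~\cite{MS14}, and
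the efficient simulation of pushdown machines is classical; see
Cook~\cite{Coo71}. Our contribution is the encoding by words with its local
cost, together with the observation that saturation needs no normalization.
Every result that we use is proved below.

The remaining sections proceed as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and proves the painting
equivalence. Section~\ref{sec:main} states the theorems.
\item Section~\ref{sec:algo} contains the algorithm and its proof.
\item Section~\ref{sec:layers} deduces the result for connected layers, and
Section~\ref{sec:conclusion} lists what remains open.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}
\subsection{Graphs, Colorings, and Words}
Throughout, $G=(V,E)$ is a connected simple graph with $N\ge1$ vertices, $C$ is
the palette, and $f:V\to C$ is an arbitrary coloring. A vertex set is
\emph{connected} if it is nonempty and induces a connected subgraph. A
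\emph{monochromatic component} is an inclusion-maximal connected set on which
the coloring is constant. A $k\times n$ \emph{board} is a colored grid
$P_k\square P_n$ with $k$ rows and $n$ columns. In a rooted tree, $\parent(v)$
denotes the parent of $v$.

All words are over $C$, and every word counts as a prefix of itself. For words
$\alpha,\beta$, put
\[
 \delta(\alpha,\beta)=\text{the number of prefixes of $\beta$ that are not
 prefixes of $\alpha$}.
\]
Thus $\delta(zx,zy)\le|y|$, with equality when $z$ is the longest common prefix
of $zx$ and $zy$. A word, possibly empty, is \emph{alternating} if it uses at
most two colors and no two consecutive letters are equal. When $|C|\le3$, there
are at most $6N$ alternating words of length at most $N$.

\subsection{The Free-Flood-It Game}
A \emph{move} gives one monochromatic component a different color from $C$. A
\emph{flooding sequence} is a sequence of moves leading from $f$ to a constant
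coloring, and $F(G,f)$ is the least length of such a sequence. We have
$F(G,f)\le N-1$, since two adjacent monochromatic components can always be
merged by one move.

A \emph{stroke} $(S,a)$ assigns the color $a\in C$ to all vertices of a
connected set $S$, whatever their previous colors. A \emph{painting plan} for
$f$ is a sequence of strokes that turns the uncolored graph into $f$. Write
$p(G,f)$ for the least number of strokes in a plan for $f$.

A flooding sequence of length $t$ gives a plan $(S_0,c_0),\ldots,(S_t,c_t)$ for
$f$, called its \emph{reversal}. Here $S_0=V$ and $c_0$ is the final color. For
$j\ge1$, the set $S_j$ is the component recolored by the $j$th move from the
end, and $c_j$ is its color before that move. This plan passes through the
positions of the game in reverse order, which gives the following properties.
\begin{itemize}
\item[(R1)] Just after stroke $j$, the set $S_j$ is a monochromatic component.
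If $j\ge1$, this stroke changes the color of every vertex of $S_j$.
\item[(R2)] If $i<j$, then $S_j$ is contained in $S_i$ or disjoint from it,
because a move never splits a monochromatic component.
\end{itemize}

\begin{proposition}[Painting equivalence, Rosenke and Scheibner~\cite{RS26}]
\label{prop:painting}
$p(G,f)=F(G,f)+1$.
\end{proposition}
\begin{proof}
Reversal gives $p(G,f)\le F(G,f)+1$. Conversely, we show by induction on $q$
that a coloring $f$ with a $q$-stroke plan can be flooded in at most $q-1$
moves. Enlarging the first stroke to $V$ does not change the result, so assume
that it covers $V$. If $q=1$, then $f$ is constant.

If $q\ge2$, let $K$ be the monochromatic component of $f$ containing the set
painted last. Delete the last stroke. Among the remaining strokes, let $(S,a)$
be the last one that meets $K$, and replace it by $(S\cup K,a)$. The new plan
has $q-1$ strokes. Its result has color $a$ on $K$ and agrees with $f$
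elsewhere, so it is reached from $f$ in at most one move. By induction, at most
$q-2$ further moves flood it.
\end{proof}

\section{Main Results}
\label{sec:main}
The first theorem contains the three-row and fixed-height theorems
of~\cite{Zho26}. All constants hidden in $O(\cdot)$ are absolute.

\begin{theorem}[Fixed height]
\label{thm:main}
There is a deterministic algorithm that, given a $k\times n$ board with at most
three colors, finds the minimum number of moves and an optimal flooding
sequence in $N^{O(k)}$ time, where $N=kn$.
\end{theorem}

We need only one property of the grid. A Hamiltonian path $v_1,\ldots,v_N$ of
$G$ has \emph{stretch} at most $h$ if $|i-j|\le h$ for every edge $v_iv_j$ of
$G$.

\begin{theorem}[Bounded stretch]
\label{thm:stretch}
Suppose that $|C|\le3$ and that $G$ is given with a Hamiltonian path of stretch
at most $h$. Then $F(G,f)$ and an optimal flooding sequence can be found
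deterministically in $N^{O(h)}$ time.
\end{theorem}

To deduce Theorem~\ref{thm:main}, walk down the first column, up the second,
and so on. Every grid edge lies in one column or in two consecutive columns, so
this path has stretch at most $2k$.

The proof of Theorem~\ref{thm:stretch} has two parts. We first express $p(G,f)$
as the least cost of a spanning tree labeled with words, and show that the
words of adjacent vertices may be assumed to differ only in alternating
suffixes. We then guess such a labeled tree along the Hamiltonian path, keeping
the current word on a stack and only the last $h+1$ guesses in memory.

\section{Algorithm and Proofs}
\label{sec:algo}
Fix a Hamiltonian path $v_1,\ldots,v_N$ of stretch at most $h$, and let
$|C|\le3$. The case $N=1$ is trivial, so assume $N\ge2$ and hence $h\ge1$.

\subsection{From Labeled Trees to Painting Plans}

\begin{definition}[Labeled tree]
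\label{def:labeled}
A \emph{labeled tree} $(T,w)$ consists of a spanning tree $T$ of $G$ rooted at
$v_1$ and, for each vertex $v$, a word $w(v)$ ending in $f(v)$. The
\emph{charge} of the root is $|w(v_1)|$, and the charge of any other vertex $v$
is $\delta\bigl(w(\parent(v)),w(v)\bigr)$. The \emph{cost} of $(T,w)$ is the
sum of all charges.
\end{definition}

The word $w(v)$ should be read as the list of colors painted on $v$. For
example, a path colored $0,1,2,1,0$ can be labeled $0,\,01,\,012,\,01,\,0$. The
charges are $1,1,1,0,0$, and they pay for three nested strokes. The definition
imposes no relation between the words of different vertices, yet every labeled
tree gives a plan.

\begin{lemma}[Painting from words]
\label{lem:words}
Every labeled tree has cost at least $p(G,f)$.
\end{lemma}
\begin{proof}
For a nonempty word $z$, let $V_z$ be the set of vertices $v$ such that $z$ is
a prefix of $w(v)$. In order of increasing $|z|$, paint each connected
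component of $G[V_z]$ with the last letter of $z$. The last stroke covering $v$
comes from $z=w(v)$, so this is a plan for $f$.

Assign each stroke to one of its vertices of least depth in $T$. The strokes
assigned to $v$ come from distinct nonempty prefixes $z$ of $w(v)$. If $v$ is
not the root, none of these $z$ is a prefix of $w(\parent(v))$, since otherwise
$\parent(v)$ would lie in the same component of $G[V_z]$ as $v$ and have
smaller depth. Hence the number of strokes assigned to any vertex is at most
its charge.
\end{proof}

\subsection{From Optimal Sequences to Labeled Trees}
Zhou calls a stroke $(S,a)$ \emph{saturated} if no vertex $u\notin S$ with a
neighbor in $S$ has $f(u)=a$. For reversals, this property follows from
optimality alone.

\begin{lemma}[Automatic saturation]
\label{lem:saturation}
In the reversal of an optimal flooding sequence, every stroke is saturated.
\end{lemma}
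\begin{proof}
Suppose that $u\notin S_j$ has a neighbor in $S_j$ and that $f(u)=c_j$. Let
$\ell$ be the last stroke covering $u$, so $c_\ell=c_j$ and $\ell\ne j$. If
$\ell<j$, then $u$ has color $c_j$ just after stroke $j$, contrary to (R1).
Hence $\ell>j$.

By (R2), each of the strokes $j,\ldots,\ell$ is disjoint from $S_j$ or
contained in it. Stroke $\ell$ is of the first kind, since it covers $u$.
Reorder these strokes so that those of the first kind come first, keeping the
order within each kind. Every vertex receives the same colors in the same order
as before, so we still have a plan for $f$. Now stroke $\ell$ is immediately
followed by stroke $j$. They have the same color and $S_\ell\cup S_j$ is
connected, so one stroke can replace both. The resulting plan has $F(G,f)$
strokes, contradicting Proposition~\ref{prop:painting}.
\end{proof}

\begin{lemma}[Alternating suffixes]
\label{lem:alternating}
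There is a labeled tree $(T,w)$ of cost at most $p(G,f)$ such that, for every
edge $uv$ of $G$, we can write $w(u)=zx$ and $w(v)=zy$ with $x$ and $y$
alternating and of length at most $N$.
\end{lemma}
\begin{proof}
Take an optimal flooding sequence. Its reversal has $p(G,f)\le N$ strokes. Let
$w(v)$ list the colors of the strokes covering $v$, in painting order. This
word ends in $f(v)$ and has length at most $N$. By (R1), no two consecutive
letters are equal.

Let $uv$ be an edge. By (R2), if a stroke covers both $u$ and $v$, then every
earlier stroke covering one of them covers both. Hence $w(u)=zx$ and $w(v)=zy$,
where $z$ lists the strokes covering both vertices, $x$ those covering $u$ but
not $v$, and $y$ those covering $v$ but not $u$. By
Lemma~\ref{lem:saturation}, the word $x$ avoids $f(v)$ and the word $y$ avoids
$f(u)$. Since $|C|\le3$, both are alternating.

To construct $T$, begin with a spanning tree of each monochromatic component of
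$f$ and play the flooding sequence. Whenever components merge, join their trees
into a spanning tree of the merged component. At the end we have a spanning
tree $T$ of $G$ in which every $S_j$ induces a subtree. Root $T$ at $v_1$. Then
$S_j$ has exactly one vertex without a parent in $S_j$, which we call the
\emph{top} of stroke $j$.

The root is the top of all $|w(v_1)|$ strokes covering it. A vertex $v$ with
parent $u$ is the top of exactly $|y|$ strokes, in the notation above, and its
charge is $\delta(zx,zy)\le|y|$. The cost is therefore at most the number of
strokes.
\end{proof}

\subsection{Building the Pushdown System Vertex by Vertex}
\label{ssec:machine}
Suppose that each word $w(v_i)$ with $i\ge2$ is obtained from $w(v_{i-1})$ by
deleting a suffix $x_i$ and appending a word $y_i$. Charges can then be found
from these edits, without knowing the words themselves.

\begin{lemma}[Local charges]
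\label{lem:local}
For $j<i$, both $\delta(w(v_j),w(v_i))$ and $\delta(w(v_i),w(v_j))$ can be
computed in polynomial time from $x_{j+1},y_{j+1},\ldots,x_i,y_i$ alone.
\end{lemma}
\begin{proof}
Write $w(v_j)=zx$ and $w(v_i)=zy$, where $z$ is their longest common prefix.
The two required numbers are $|y|$ and $|x|$. In the free group on $C$,
\[
 x_{j+1}^{-1}\,y_{j+1}\cdots x_i^{-1}\,y_i=w(v_j)^{-1}w(v_i)=x^{-1}y .
\]
The word $x^{-1}y$ is reduced, because $x$ and $y$ do not begin with the same
letter. Reduced forms are unique. Thus cancelling adjacent inverse letters in
the product on the left leaves exactly $|y|$ positive and $|x|$ negative
letters.
\end{proof}

For a budget $b\in\{1,\ldots,N\}$, consider the following nondeterministic
procedure. It has a counter $s$ and an initially empty stack, which we read as
a word from bottom to top. Put $\dep(v_1)=0$.
\begin{enumerate}
\item Push at most $b$ guessed letters, the last of which is $f(v_1)$, counting
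them in $s$. Call the stack content $w(v_1)$.
\item For $i=2,\ldots,N$, do the following.
\begin{enumerate}
\item Guess the \emph{record} of $v_i$: a neighbor $\parent(v_i)$, a number
$\dep(v_i)\in\{1,\ldots,N\}$, and alternating words $x_i,y_i$ of length at most
$N$. Forget the records of all $v_j$ with $j<i-h$.
\item Pop the suffix $x_i$, rejecting if the stack does not end in it, and push
$y_i$. Reject unless the top letter is now $f(v_i)$. Call the stack content
$w(v_i)$.
\item For each $v\ne v_1$ such that $v_i$ is the later of $v$ and $\parent(v)$
on the path, reject unless $\dep(v)=\dep(\parent(v))+1$, and add
$\delta\bigl(w(\parent(v)),w(v)\bigr)$ to $s$. Reject if $s$ exceeds $b$.
\end{enumerate}
\item Empty the stack and accept.
\end{enumerate}
The words $w(v_i)$ are named only for the analysis and are not kept in memory.
In step 2(c), the vertices $v$ and $\parent(v)$ are adjacent, so both have
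index between $i-h$ and $i$. By Lemma~\ref{lem:local}, the retained records
suffice to carry out this step.

A \emph{pushdown system} is a finite directed graph, whose nodes are called
states, in which each arc carries at most one instruction, either ``push $a$''
or ``pop $a$'' with $a\in C$. The latter can be executed only when $a$ is on
top. A walk is \emph{balanced} if its instructions can be executed starting
from the empty stack and leave the stack empty.

Our procedure is such a system, and its accepting runs are the balanced walks
from the initial state to the accepting state. The top letter is tested by
popping it and pushing it back. A state consists of $i$, $s$, at most $h+1$
records, and a pointer with $O(N)$ values marking the progress within the
current step. A record has at most $N^2(6N)^2$ values, so the number of states
is
\begin{equation}
\label{eq:states}
 O(N^3)\,(36N^4)^{h+1}=N^{O(h)}.
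\end{equation}
The arcs leaving a given state can be listed in polynomial time, so the whole
system can be built in $N^{O(h)}$ time.

\subsection{Algorithm Analysis}

\begin{lemma}[Completeness and soundness]
\label{lem:correct}
The procedure has an accepting run if and only if $p(G,f)\le b$.
\end{lemma}
\begin{proof}
Suppose that $p(G,f)\le b$, and take the labeled tree of
Lemma~\ref{lem:alternating}. Guess its root word, its parents and depths, and
the alternating suffixes provided for the edges $v_{i-1}v_i$. The counter is
always a partial sum of the charges, so it never exceeds $b$, and the run
accepts.

Conversely, in an accepting run each vertex $v\ne v_1$ is treated exactly once
in step 2(c). Since $\dep$ decreases along parent pointers, they lead from
every vertex to $v_1$ and form a spanning tree. Each word $w(v)$ ends in
$f(v)$. We thus obtain a labeled tree whose cost is the final value $s\le b$,
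and Lemma~\ref{lem:words} gives $p(G,f)\le b$.
\end{proof}

The nondeterminism is removed by a standard closure computation.

\begin{lemma}[Pushdown reachability, cf.~\cite{Coo71}]
\label{lem:reach}
The pairs of states of a pushdown system that are joined by a balanced walk can
be computed in time polynomial in the size of the system.
\end{lemma}
\begin{proof}
Let $R$ be the least reflexive and transitive relation on the states that
contains all arcs without an instruction and is closed under the rule
\[
 q\xrightarrow{\text{push }a}q',\qquad (q',r')\in R,\qquad
 r'\xrightarrow{\text{pop }a}r
 \qquad\Longrightarrow\qquad (q,r)\in R .
\]
It is computed in polynomial time by adding pairs until no rule applies. Every
pair in $R$ is joined by a balanced walk, since a balanced walk can be executed
on top of any stack. For the converse, induct on the length of a balanced walk,
the lengths $0$ and $1$ being clear. If the stack is empty at an interior
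point, the walk splits into two shorter balanced walks. Otherwise it consists
of a push, a shorter balanced walk, and the matching pop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
For $b=1,\ldots,N$, build the system of Section~\ref{ssec:machine} and apply
Lemma~\ref{lem:reach}. By Lemma~\ref{lem:correct} and
Proposition~\ref{prop:painting}, the least $b$ with an accepting run is
$F(G,f)+1$. By~\eqref{eq:states}, this takes $N^{O(h)}$ time.

To find an optimal sequence when $F(G,f)>0$, try each of the at most $2N$
possible moves and compute the optimum of the resulting coloring in the same
way. Some move lowers the optimum by one. Play it and repeat. There are fewer
than $N$ rounds, so the total time remains $N^{O(h)}$.
\end{proof}

\section{Generalization: Graphs with Connected Layers}
\label{sec:layers}
Zhou extends the grid algorithm to the following graphs, with running time
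$N^{O(h^2)}$. Here the extension reduces to Theorem~\ref{thm:stretch}.

\begin{corollary}
\label{cor:layers}
Suppose that $|C|\le3$ and that the connected graph $G$ is given with a
partition of $V$ into connected sets $B_1,\ldots,B_m$ of size at most $h$, with
no edge between $B_i$ and $B_j$ when $|i-j|>1$. Then $F(G,f)$ and an optimal
flooding sequence can be found deterministically in $N^{O(h)}$ time.
\end{corollary}
\begin{proof}
Since $G$ is connected, each $B_i$ with $i<m$ has an edge to $B_{i+1}$. Form a
walk $u_1,\ldots,u_L$ through the layers in order. In $B_i$, it goes once
around a spanning tree of $G[B_i]$. If $i<m$, it then follows a path within
$B_i$ to an edge into $B_{i+1}$ and crosses that edge. The terms of the walk
lying in $B_i$ are consecutive and number at most $3|B_i|$, so $L\le3N$.

Define $G'$ on $\{1,\ldots,L\}$ by joining distinct $i,j$ whenever $u_i$ and
$u_j$ are equal or adjacent, and give $i$ the color $f(u_i)$. This replaces
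each vertex of $G$ by a monochromatic clique of copies, which no move can
separate. Monochromatic components and moves of $G'$ therefore correspond
exactly to those of $G$ throughout the game. Finally, $1,\ldots,L$ is a
Hamiltonian path of $G'$ of stretch at most $6h$, so
Theorem~\ref{thm:stretch} applies.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}
The description of $p(G,f)$ by labeled trees and the saturation lemma hold for
every palette. The restriction to three colors matters at one point: a word
that avoids one color and has no equal consecutive letters is determined by
that color, its first letter, and its length. With four colors there are
exponentially many such words, and the problem is NP-hard already on three
rows~\cite{MS12}.

Zhou's question whether the problem is fixed-parameter tractable in the height
remains open. In our system, the exponent depends on $k$ because a state holds
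$O(k)$ depths and $O(k)$ lengths of alternating words. The depths serve only to
exclude cycles of parent pointers, so the main question is whether the lengths
can be dispensed with. We also do not know whether Theorem~\ref{thm:stretch}
holds for all connected graphs of bounded bandwidth, where consecutive vertices
of the ordering need not be adjacent.

\end{document}
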